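\documentclass[12pt, reqno, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{MAIN}{Main Theorem}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{CONV}[THM]{Convention}
\newtheorem{RMK}[THM]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\FMB}{\mathcal F_{\rm MB}}
\newcommand{\Faug}{\mathcal F_{\rm MB}^{\rm augm}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\id}{{\rm id}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\rk}{\operatorname{rk}}

\title[Morse-Bott flow categories and Thom spectra]{A short route from Morse-Bott flow categories to Thom spectra}
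\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cohen-Jones-Segal construction turns a framed flow category into a stable homotopy type. For a generic Morse-Bott flow on a closed manifold $M$, Bonciocat proved that the types arising in this way are exactly the Thom spectra $M^E$, each from a framing that is canonical up to contractible choice. We give a shorter, self-contained proof. Both the construction of framings and the proof that every framing comes from a bundle on $M$ reduce to one step: extend a bundle monomorphism from the boundary, and take its cokernel. The framings obtained are strictly coherent, so no collars or correcting homotopies are needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cohen, Jones and Segal \cite{CJS} proposed to refine Floer homology to a stable homotopy type, built by Pontryagin-Thom collapse out of two ingredients:
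\begin{itemize}
\item[\sc i.] a \emph{flow category}, which records the compactified spaces $\cM_{i,j}$ of trajectories, and the way their faces split into fiber products;
\item[\sc ii.] a \emph{stable normal framing} of all the $\cM_{i,j}$, which respects these splittings.
\end{itemize}
For the flow of a function on a closed manifold $M$, the outcome ought to be $\Sigma^\infty_+M$, or a Thom spectrum over $M$ if the framing is changed. The first statement is sketched in \cite{CJS}, and a version of the second is stated in \cite[Prop.\,5]{Cohen}. For Morse functions, the first has been proved in various frameworks by Abouzaid and Blumberg \cite[App.\,D]{AB}, by Blakey \cite{Blakey}, and recently by Hedenlund and Oldervoll \cite{HO}, who deduce it from an equivalence of stable $\infty$-categories; see also Fourel \cite{Fourel} for the unframed flow category. C\^ot\'e and Kartal \cite{CK} obtain all Thom spectra from Morse-Bott functions, leaving out the details of the framing at the corners. To our knowledge, the complete statement below has been proved only by Bonciocat \cite{Bon}. Our purpose is to prove it more simply.

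\begin{MAIN}[\cite{Bon}] Let $M$ be a closed smooth manifold.
\begin{itemize}
\item[\sc i.] The broken trajectories of a generic pseudo-gradient Morse-Bott flow on $M$ form a graded flow category $\FMB$. {\sc(Thm.\,\ref{thm:sm})}
\item[\sc ii.] For each $[E]\in\widetilde{KO}(M)$, the category $\FMB$ has $E$-twisted stable normal framings {\sc(Def.\,\ref{def:tw})}, among which is a contractible space of canonical ones. The Cohen-Jones-Segal (CJS) construction of any $E$-twisted framing is $M^E:=\Sigma^{-\rk E}\Th(E)$. {\sc(Thms.\,\ref{thm:fr}\,\&\,\ref{thm:main})}
\item[\sc iii.] After stabilization, every stable normal framing of $\FMB$ is $E$-twisted for some $E$. Hence the CJS construction on $\FMB$ yields only Thom spectra. {\sc(Thm.\,\ref{thm:all})}
\end{itemize}
\end{MAIN}

The delicate point in \cite{Bon} is the coherence of framings. There, both in {\sc ii} and in {\sc iii}, one writes down isomorphisms that match on faces only up to rotation homotopies, and then repairs them inside a compatible system of multi-collars. We avoid this by not prescribing the whole isomorphism at once. We first extend only its restriction to one summand, as an arbitrary bundle map, by Tietze's theorem. The extension may fail to be injective in the interior. It becomes injective once we add a component, with values in a new trivial summand, which is injective in the interior and zero on the boundary. Its cokernel then glues to a bundle on a disk bundle in {\sc ii}, and on $M$ in {\sc iii}. In the first case this bundle supplies the missing half of the framing, and in the second it is $E$.

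The other steps also become lighter. For {\sc i}, one explicit chart takes the place of the theory of blow-ups of manifolds with corners. In the comparison with $M^E$, we filter the Thom space by deleting ascending manifolds from its zero-section. Each step is then a transversality check, with no handle decomposition or spectral sequence.

Much is borrowed. Building trajectory spaces from local pieces is a well-known method \cite{AuBr, BH, Weh, Zhou}. The use of flow lines with free endpoint to define a filtered comparison map comes from \cite{AB, CK, Bon}. From \cite{Bon} we also take the notion of $E$-twisted framing (based there on a suggestion of Abouzaid), the collapse onto a disk bundle \cite[Lem.\,4.2]{Bon}, and the idea of gluing $E$ along endpoints \cite[Def.\,4.7]{Bon}. Making a map injective by adding cut-off components is the familiar device from the proof of Whitney's embedding theorem. What we add is the way these are combined; no result of the papers just cited is used in our proofs.

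\begin{RMK}
We read \cite[Rmk.\,2.15, Def.\,5.1]{Bon} as referring to normal bundles and tubular neighborhoods that lie in the fibers over the source critical manifold. These exist only when the source maps are submersions, which genericity does not guarantee, cf.\ \cite[Rmk.\,2.4]{Lat}. To cover every generic flow, we state {\sc Defs.\,\ref{def:emb}} and {\sc\ref{def:pt}} in a form that always makes sense and includes the fiberwise case.
\end{RMK}

\subsection{Organization and Conventions}
{\sc\S\ref{sec:def}} contains the definitions and two elementary lemmas. We construct the moduli spaces in {\sc\S\ref{sec:smooth}}, treat framings in {\sc\S\ref{sec:fr}}, and identify the CJS construction in {\sc\S\ref{sec:cjs}}.

Critical values are numbered downwards, and $\infty$ is another name for the index $n+1$. Bundle maps are continuous, and pullbacks are usually not written. Dimensions and ranks are locally constant functions. A class in $\widetilde{KO}(M)$ is represented by a bundle of constant rank. If $M$ is disconnected, a framing can shift its components independently, so the bundle $E$ in {\sc iii} may have non-constant rank; $\rk E$ then means its rank along the minimum of the function.

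\section{Definitions and preliminaries on extension}\label{sec:def}

A manifold with corners $Y$ has labeled faces $\partial^uY$. It is locally modeled on $\R^a\times\R_{\ge0}^J$, for sets $J$ of labels, with $\partial^uY$ the zero set of the $u$-th coordinate. A \emph{stratum} consists of the points lying on given faces and on no others. A \emph{defining function} of a face is a smooth function $Y\to\R_{\ge 0}$ that vanishes exactly on that face, with non-zero derivative there. An embedding is \emph{neat} if it pulls defining functions back to defining functions. Two maps to a manifold without boundary are \emph{transverse} if they are so on all pairs of strata. By the implicit function theorem, their fiber product is then a manifold with corners, which inherits its faces and defining functions from the factors.

\begin{DEF}
A \textbf{flow category} consists of finitely many closed manifolds $\cC_1,\cC_2,\dots$, and for $i<j$ a compact manifold $\cM_{i,j}$ with faces $\partial^u$, $i<u<j$, and smooth maps $s:\cM_{i,j}\to\cC_i$, $t:\cM_{i,j}\to\cC_j$. All iterated fiber products over the $\cC_u$ must be transverse, and we are given associative identifications
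\[ \partial^u\cM_{i,j}=\cM_{i,u}\times_{\cC_u}\cM_{u,j} \]
compatible with $s$ and $t$. A \emph{grading} consists of locally constant functions $\mu(i):\cC_i\to\mathbb Z$ with $\dim\cM_{i,j}=\dim\cC_i+\mu(i)-\mu(j)-1$.
\end{DEF}

\begin{DEF}\label{def:emb}
Given Euclidean vector spaces $\bE_{k,k+1}$, define $\bE_{i,j}$ by the rule $\bE_{i,j}=\bE_{i,u}\times\R_{\ge0}^{\{u\}}\times\bE_{u,j}$. A \textbf{coherent embedding} is a family of neat embeddings $(s,e_{i,j}):\cM_{i,j}\hookrightarrow\cC_i\times\bE_{i,j}$ with
\[ e_{i,j}(\gamma,\gamma')=(e_{i,u}(\gamma),0,e_{u,j}(\gamma'))\quad\text{on }\partial^u, \]
together with bundle maps $\tau_{i,j}:T\cC_i\oplus T\bE_{i,j}\to T\cC_j$ over $\cM_{i,j}$ which extend $dt$ and satisfy
\begin{equation}\label{eq:tau}
\tau_{i,j}(c,e,0,e')=\tau_{u,j}(\tau_{i,u}(c,e),e')\quad\text{over }\partial^u.
\end{equation}
The role of $\tau$ is to split the normal bundles $N_{i,j}:=(T\cC_i\oplus T\bE_{i,j})/T\cM_{i,j}$ over faces:
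\begin{equation}\label{eq:N}
N_{i,j}\cong N_{i,u}\oplus N_{u,j},\qquad [c,e,0,e']\mapsto\big([c,e],\,[\tau_{i,u}(c,e),e']\big).
\end{equation}
This is an isomorphism, since the ranks agree and the formula kills exactly $T\partial^u\cM_{i,j}$. It is associative by \eqref{eq:tau}. (If the $N_{i,j}$ are given as subbundles of $T\bE_{i,j}$ that add up on faces, let $\tau_{i,j}$ vanish on $N_{i,j}$. Then \eqref{eq:N} is the given splitting.)
\end{DEF}

\begin{DEF}
A \textbf{stable normal framing}, or just \emph{framing}, of a graded flow category consists of a coherent embedding, vector spaces $V_{i,j}=V_{i,i+1}\oplus\dots\oplus V_{j-1,j}$, bundles $\xi_i$ on $\cC_i$, and isomorphisms $\phi_{i,j}:\xi_i\oplus N_{i,j}\to V_{i,j}\oplus\xi_j$ over $\cM_{i,j}$, such that
\begin{equation}\label{eq:coh}
\phi_{i,j}=(\id_{V_{i,u}}\oplus\phi_{u,j})\circ(\phi_{i,u}\oplus\id_{N_{u,j}})\quad\text{over }\partial^u.
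\end{equation}
We require $\rk\xi_i-\mu(i)$ to be constant on $\cC_i$ (except for $i=\infty$ below, when $M$ is disconnected). To \textbf{stabilize} by a vector space $W$ is to replace each $\xi_i$ by $W\oplus\xi_i$, and each $\phi_{i,j}$ by $\id_W\oplus\phi_{i,j}$.
\end{DEF}

\begin{CONV}
We always construct data on $\cM_{i,j}$ after the data on $\cM_{i,u}$ and $\cM_{u,j}$. Coherence then prescribes them on each face. On $\partial^u\cap\partial^v$ both prescriptions equal the threefold composite, so they paste together over $\partial\cM_{i,j}$. We will not repeat this check.
\end{CONV}

By ``Tietze'' we mean the following form of Tietze's theorem: a section of a vector bundle, or of an affine bundle, over a closed subset of a metrizable space extends to the whole space. We also need a smooth variant, and a way of gluing bundles.

\begin{LEM}\label{lem:ext}
A function $g$ defined on a union of faces of $Y$, and smooth on each of them, extends smoothly to $Y$.
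\end{LEM}

\begin{proof}
By a partition of unity, we may work in a chart. Let $J$ label the given faces that meet it, and let $\pi_I$ set the corner coordinates in $I$ to zero. Take
\begin{equation}\label{eq:ie}
\tilde g:=\sum_{\varnothing\ne I\subset J}(-1)^{|I|+1}\,g\circ\pi_I .
\end{equation}
On $\partial^u$, the terms $I$ and $I\cup\{u\}$ cancel for $\varnothing\neq I\not\ni u$, and $g$ remains.
\end{proof}

\begin{LEM}[Gluing]\label{lem:glue}
Let $q:Y\to Z$ be a proper map of metrizable spaces, $Z_0\subset Z$ a closed set, and $Y_0=q^{-1}(Z_0)$. Assume that $q:Y\setminus Y_0\to Z\setminus Z_0$ is bijective. Let $A$ and $Q_0$ be vector bundles on $Y$ and $Z_0$, with an isomorphism $A|_{Y_0}\cong q^*Q_0$. Then $Q_0$ extends to a vector bundle $Q$ on $Z$, in such a way that the isomorphism extends to $A\cong q^*Q$.
\end{LEM}

\begin{proof}
The data determine the fibers of $Q$. Call a section continuous if its restriction to $Z_0$ and its pullback to $Y$ are continuous. Every vector lies on such a section: over $Z_0$, take a section of $Q_0$ and extend its pullback by Tietze; elsewhere, take a section of $A$ that vanishes on $Y_0$. The closed surjection $Y\sqcup Z_0\to Z$ is a quotient map. So continuous sections that form a basis at one point do so on an open set, and the transition functions between such local frames are continuous.
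\end{proof}

\section{The moduli spaces of a Morse-Bott flow}\label{sec:smooth}

Let $f:M\to\R$ be Morse-Bott, with critical values $r_1>\dots>r_n$ and critical manifolds $\cC_i\subset f^{-1}(r_i)$. Let $X$ be a \textbf{pseudo-gradient}. This means that $df(X)<0$ away from the $\cC_i$, and that a neighborhood of $\cC_i$ is identified with a neighborhood of the zero-section in a sum $T_i^-\oplus T_i^+$ of Euclidean bundles, on which
\[ f=r_i+|x_+|^2-|x_-|^2,\qquad \Phi_t(x_-,x_+)=(e^tx_-,e^{-t}x_+), \]
where $\Phi$ is the flow of $X$. Write $D_i^-$ and $D_i^+$ for the full descending and ascending manifolds of $\cC_i$, and put $\mu(i):=\rk T_i^-$.

It is convenient to enlarge these coordinates. Rescale the norms so that they are valid for $|x_-|,|x_+|\le1$. A flow line can leave the open bidisk only where $f<r_i$, and can enter it only where $f>r_i$, so it never returns. Hence the flow extends the coordinates to an equivariant open embedding
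\[ O_i:=\{|x_-|\cdot|x_+|<1\}\hookrightarrow M,\qquad\text{with } D_i^-=\{x_+=0\},\quad D_i^+=\{x_-=0\}. \]

Choose $c_k\in(r_{k+1},r_k)$ for $1\le k<n$, and put $c_0=+\infty$, $r_{n+1}=-\infty$. We use the levels $L_k:=f^{-1}(c_k)$ and the open cover $U_j:=\{r_{j+1}<f<c_{j-1}\}$ of $M$. The flow identifies $S_k^-:=D_k^-\cap L_k$ and $S_k^+:=D_k^+\cap L_{k-1}$ with the unit sphere bundles of $T_k^-$ and $T_k^+$.

\begin{LEM}[Local pieces]\label{lem:loc}
For $j>1$, the possibly broken flow lines from $L_{j-1}$ to a point of $U_j$ form a manifold $B_j$ with boundary $S_j^+\times_{\cC_j}(D_j^-\cap U_j)$. The endpoint map $\ev:B_j\to U_j$ is smooth and proper. The starting point map $\sigma:B_j\to L_{j-1}$ is a submersion in the interior, and is the projection to $S_j^+$ on the boundary.

For $j<n$, the subset $K_j:=\ev^{-1}(L_j)$ is a compact manifold with boundary $S_j^+\times_{\cC_j}S_j^-$. The flow identifies $\{f\circ\ev<r_j\}\subset B_j$ with $K_j\times(r_{j+1},r_j)$, compatibly with $\sigma$.
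\end{LEM}

\begin{proof}
Unbroken lines correspond to their endpoints, which fill the open set $U_j\setminus D_j^-$; there $\sigma$ is given by flowing backwards, and is a submersion. We attach the broken lines by writing $x_+$ in polar coordinates. That is, we use the chart
\[ \{(\rho,\theta,x)\in\R_{\ge0}\times S_j^+\times_{\cC_j}T_j^-\ :\ (x,\rho\theta)\in O_j\cap U_j\},\qquad \ev(\rho,\theta,x)=(x,\rho\theta), \]
in which $(0,\theta,x)$ is the line that arrives at $\cC_j$ along $\theta$ and then leaves for $x$. Clearly $\ev$ is smooth and proper. For $\rho>0$, the points $(x,\rho\theta)$ and $(\rho x,\theta)$ lie on the same orbit. So for all $\rho\ge0$, the starting point is where the orbit of $(\rho x,\theta)$ crosses $L_{j-1}$, and this is smooth in $(\rho,\theta,x)$. Finally, $X$ lifts to the field $x\partial_x-\rho\partial_\rho$, which is tangent to the boundary and preserves $\sigma$. Its flow gives the product decomposition.
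\end{proof}

For $i<j\le n$, let $\cM_{i,j}$ be the set of possibly broken flow lines from $\cC_i$ to $\cC_j$, and $\cV_{i,j}$ the set of those from $\cC_i$ to $L_{j-1}$. Let $\cW_i$ be the set of those from $\cC_i$ to any point of $M$, with endpoint map $\ev:\cW_i\to M$. It contains $\cC_i$ as the constant lines. In each case $\partial^u$ consists of the lines that meet $\cC_u$. Cutting lines along the levels gives bijections
\begin{equation}\label{eq:cut}
\begin{aligned}
\cV_{i,j}&=S_i^-\times_{L_i}K_{i+1}\times_{L_{i+1}}\dots\times_{L_{j-2}}K_{j-1},\\
\cM_{i,j}&=\cV_{i,j}\times_{L_{j-1}}S_j^+,\\
\cW_i\supset\ev^{-1}(U_j)&=\cV_{i,j}\times_{L_{j-1}}B_j.
\end{aligned}
\end{equation}
The remaining part of $\cW_i$ is $\ev^{-1}(U_i)=D_i^-\cap U_i$.

We call the flow \textbf{generic} if, for all $i<j\le n$, the endpoint map $\cV_{i,j}\to L_{j-1}$ is transverse to $S_j^+$. This is the condition used in \cite[Thm.\,3.7]{Bon}. It makes sense by induction on $j$: by {\sc Lem.\,\ref{lem:loc}}, it makes $\cV_{i,j}$ transverse to $\sigma$ on $B_j$ and on $K_j$, so that $\cV_{i,j+1}$ is again a manifold with corners.

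\begin{THM}\label{thm:sm}
Every pseudo-gradient becomes generic after an arbitrarily small perturbation away from the $\cC_i$. For a generic flow, the $\cM_{i,j}$ form a graded flow category $\FMB$. It extends to a graded flow category $\Faug$ with $\cC_\infty:=M$, $\cM_{i,\infty}:=\cW_i$, $t:=\ev$ and $\mu(\infty):=-1$.
\end{THM}

\begin{proof}
Suppose that transversality holds for indices below $j$. By Sard's theorem, an arbitrarily small isotopy of $L_{j-1}$ makes $S_j^+$ transverse to all strata of all $\cV_{i,j}$. We realize it by adding to $X$ a small field tangent to the level sets, supported in a thin slab just below $L_{j-1}$, as in \cite[Lem.\,4.7]{Milnor}. This changes neither $df(X)$ nor anything above $L_{j-1}$, so the induction continues.

For a generic flow, the fiber products \eqref{eq:cut} are transverse. Thus $\cM_{i,j}$ is a compact manifold with corners, of dimension $\dim S_i^--\mu(j)$ as required. The structures on $\ev^{-1}(U_j)$ and $\ev^{-1}(U_{j+1})$ agree on their overlap, where both are $\cV_{i,j+1}\times(r_{j+1},c_j)$, and there are no other overlaps. So $\cW_i$ is a manifold with corners. It is compact because $\ev$ is proper over each $U_j$, and $\ev$ maps its interior diffeomorphically onto $D_i^-$.

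To pass to the face $\partial^u$, replace $K_u$ by $S_u^+\times_{\cC_u}S_u^-$, or $B_u$ by $S_u^+\times_{\cC_u}(D_u^-\cap U_u)$. Regrouping the factors gives $\cM_{i,u}\times_{\cC_u}\cM_{u,j}$, associatively. Each stratum of $\partial^{u_1}\cap\dots\cap\partial^{u_m}$ is thus cut out by matching conditions in the $L_k$ and in the $\cC_{u_l}$, which are jointly transverse. Imposing those in the $L_k$ first gives a stratum of $\cM_{i,u_1}\times\dots\times\cM_{u_m,j}$. Hence those in the $\cC_{u_l}$ are transverse on this product.
\end{proof}

These smooth structures are the ones of \cite{Bon}: in both, the crossing points with the levels, together with the endpoint, give local embeddings \cite[Rmk.\,3.8]{Bon}. We next record what happens when one keeps only the last, or only the first, unbroken piece of a flow line.

\begin{RMK}[Last piece]\label{rmk:last}
The set $M_i:=\bigcup_{j\ge i}D_j^-=\bigcup_{j\geq i}\ev(\cW_j)$ is compact. The map $\ev:\cW_i\to M_i$ sends the boundary into $M_{i+1}$, and the interior bijectively onto $M_i\setminus M_{i+1}$.
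\end{RMK}

\begin{RMK}[First piece]\label{rmk:first}
Let $\bar D_i$ be the closed disk bundle obtained from $D_i^-\cong T_i^-$ by adding $S_i^-$ at infinity. For $i<j\le\infty$, define $q_j:\cM_{i,j}\to\bar D_i$ as follows. On the interior of $\cW_i$ it is the endpoint; in all other cases it is the initial direction, a point of $S_i^-$. This is continuous, because the initial direction is continuous on non-constant lines, and interior points of $\cW_i$ that approach the boundary leave every compact subset of $D_i^-$. We have $q_j(\gamma,\gamma')=q_u(\gamma)$ on $\partial^u$. The interiors of the $\cM_{i,j}$, $i<j\le\infty$, together map bijectively onto $\bar D_i$.
\end{RMK}

From now on the flow is generic, and we fix an embedding $M\subset\R^d$.

\begin{PROP}\label{prop:emb}
$\FMB$ has a coherent embedding, and each of its coherent embeddings extends to $\Faug$.
\end{PROP}

\begin{proof}
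A smooth map $\cM_{i,j}\to\cC_i\times\bE_{i,j}$ is a neat embedding as soon as its corner coordinates are defining functions, and it is an injective immersion on each stratum. For existence, take $\bE_{k,k+1}=\R^d$ and
\[ e_{i,j}:=(\ell_i,\rho_{i+1},\ell_{i+1},\dots,\rho_{j-1},\ell_{j-1}), \]
where $\ell_k$ is the crossing point with $L_k$, and $\rho_u$ is a defining function of $\partial K_u$.

To extend a given embedding, put $\bE_{n,\infty}=\R^d$, and let this component of $e_{i,\infty}$ be $\ev$. The other coordinates are prescribed on $\partial\cW_i$. Extend the linear ones by {\sc Lem.\,\ref{lem:ext}}. For the $u$-th corner coordinate, pick a defining function $\rho$ of $\partial^u\cW_i$. On the faces other than $\partial^u$, the prescribed coordinate has the form $\rho e^g$ with $g$ smooth, and we extend $g$. The result is an injective immersion in the interior, because $\ev$ is. On a stratum whose last break is at $\cC_j$, a point is a pair $(\gamma,\gamma')$ with $\gamma'$ interior to $\cW_j$. The components $(s,e_{i,j}(\gamma))$ and $\ev(\gamma')$ determine this pair, also to first order.

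It remains to construct the missing $\tau_{i,j}$. Over $\partial^u$, we are given $\tau_{i,j}$ on $T\cM_{i,j}$ by $dt$, and on $T(\cC_i\times\partial^u\bE_{i,j})$ by \eqref{eq:tau}. These subspaces span, and the prescriptions agree on their intersection $T\partial^u\cM_{i,j}$. Since the linear extensions of $dt$ form an affine bundle, Tietze applies.
\end{proof}

\section{Stable normal framings from cokernels}\label{sec:fr}

\begin{DEF}\label{def:tw}
Let $E$ be a vector bundle on $M$. A framing of $\FMB$ is \textbf{$E$-twisted} if it is the restriction of a framing of $\Faug$ with $\xi_\infty=E$.
\end{DEF}

Fix $E$ and, as in \cite[Cor.\,4.4]{Bon}, a coherent embedding of $\Faug$. For $i<j\le\infty$, the bundle $T\cC_i\oplus T\bE_{i,j}$ lies in the trivial bundle with fiber $W_{i,j}:=\R^d\oplus T\bE_{i,j}$. Identify $N_{i,j}$ with the orthogonal complement of $T\cM_{i,j}$ in the former, and let
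\[ \kappa_{i,j}:N_{i,j}\to W_{i,j} \]
be the inclusion multiplied by the product of the corner coordinates. It is injective in the interior of $\cM_{i,j}$, and zero on the boundary. Put
\[ V_{i,i+1}:=\bigoplus_{i<k\le\infty}W_{i,k},\qquad
\xi_i:=\kappa_{i,\infty}(N_{i,\infty}|_{\cC_i})^\perp\oplus E|_{\cC_i}\ \subset\ V_{i,\infty}\oplus E|_{\cC_i},\qquad \xi_\infty:=E. \]
Thus $\xi_i$ is $T_i^-\oplus E|_{\cC_i}$ plus a trivial bundle of constant rank. Call a framing of $\Faug$ with these data \textbf{canonical} if
\begin{itemize}
\item[(a)] the $W_{i,k}$-component of $\phi_{i,j}|_{N_{i,j}}$ is $\kappa_{i,j}$ for $k=j$, and zero for $k>j$;
\item[(b)] over $\cC_i\subset\cW_i$, the map $\phi_{i,\infty}$ is the inclusion on $\xi_i$, and is $\kappa_{i,\infty}$ on $N_{i,\infty}$.
\end{itemize}

\begin{THM}\label{thm:fr}
The space of canonical framings is non-empty and contractible.
\end{THM}

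\begin{proof}
We use descending induction on $i$, and construct the maps $\phi_{i,j}$, $i<j\le\infty$, in three steps. Within each step, $j$ increases.

\emph{Step 1: the restriction $\epsilon_j:N_{i,j}\to V_{i,j}\oplus\xi_j$.} Over $\partial^u$, coherence requires
\begin{equation}\label{eq:eps}
\epsilon_j=(\id\oplus\phi_{u,j})\circ(\epsilon_u\oplus\id).
\end{equation}
This is consistent with (a): for $k\ge j$, its $W_{i,k}$-component is that of $\epsilon_u$, namely zero. Define these components of $\epsilon_j$ by (a). Extend the others by Tietze, making them zero over $\cC_i$ if $j=\infty$. Then $\epsilon_j$ is injective in the interior because $\kappa_{i,j}$ is, and on the boundary by \eqref{eq:eps} and induction.

\emph{Step 2: the cokernel $Q_j$ of $\epsilon_j$.} By \eqref{eq:eps}, the map $\id\oplus\phi_{u,j}$ induces an isomorphism $Q_u\cong Q_j$ over $\partial^u\cM_{i,j}$, and these isomorphisms are transitive by \eqref{eq:coh}. Apply {\sc Lem.\,\ref{lem:glue}} successively to the maps $q_j$ of {\sc Rmk.\,\ref{rmk:first}}, with $Z_0$ the union of the earlier images. We get one bundle $Q$ on $\bar D_i$, with compatible isomorphisms $Q_j\cong q_j^*Q$. Over the zero-section $\cC_i$, it equals $\xi_i$. Since $\bar D_i$ deformation retracts onto $\cC_i$, this identification extends to an isomorphism $\xi_i\cong Q$ over $\bar D_i$. Pulling back gives compatible isomorphisms $\beta_j:\xi_i\to Q_j$.

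\emph{Step 3: the restriction $\alpha_j:\xi_i\to V_{i,j}\oplus\xi_j$.} We take $\alpha_j$ to be a lift of $\beta_j$. Coherence prescribes the lift $(\id\oplus\phi_{u,j})\circ(\alpha_u,0)$ over $\partial^u$, and (b) prescribes one over $\cC_i$ if $j=\infty$. Lifts form an affine bundle, so Tietze extends them. Now $\phi_{i,j}:=\alpha_j+\epsilon_j$ is an isomorphism satisfying \eqref{eq:coh}, (a) and (b).

Every canonical framing arises from some choices in these three steps. Let $\mathcal P$ be the space of canonical framings, with the uniform metric. Run the construction again with all base spaces multiplied by $\mathcal P\times[0,1]$. Prescribe the tautological family over $\mathcal P\times\{0\}$, and a constant family over $\mathcal P\times\{1\}$. Tietze and {\sc Lem.\,\ref{lem:glue}} apply as before. So does the extension in Step 2, because $\bar D_i\times[0,1]$ deformation retracts onto $(\cC_i\times[0,1])\cup(\bar D_i\times\{0,1\})$. The outcome is a contraction of $\mathcal P$.
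\end{proof}

The converse is the same argument, with the last piece of a flow line in place of the first.

\begin{THM}\label{thm:all}
Every framing of $\FMB$ has a stabilization that is $E$-twisted for some $E$.
\end{THM}

\begin{proof}
Extend the embedding to $\Faug$ by {\sc Prop.\,\ref{prop:emb}}, and put $V_{n,\infty}=0$. We use descending induction on $i$, starting from $M_{n+1}=\varnothing$. Suppose that, after stabilizing, we have a bundle $E$ on $M_{i+1}$ and coherent isomorphisms $\phi_{j,\infty}$ for $j>i$. Write $V=V_{i,\infty}$ and $A=\xi_i\oplus N_{i,\infty}$. Then \eqref{eq:coh} defines an isomorphism
\[ \psi:A\to V\oplus\ev^*E\quad\text{over }\partial\cW_i. \]
By Tietze, extend $\psi^{-1}|_V$ to a bundle map $\epsilon:V\to A$ over $\cW_i$. Stabilize all the $\xi_k$, and also $E$, by a new copy $V'$ of $V$, so that $\psi$ becomes $\psi'=\id_{V'}\oplus\psi$. If $\rho$ is the product of the corner coordinates of $\cW_i$, then
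\[ \epsilon':=(\rho\cdot\id,\ \epsilon):V\to V'\oplus A \]
is injective everywhere, and equals $\psi'^{-1}|_V$ on the boundary. Hence $\psi'$ identifies its cokernel with $\ev^*(V'\oplus E)$ over $\partial\cW_i$. By {\sc Lem.\,\ref{lem:glue}} and {\sc Rmk.\,\ref{rmk:last}}, $V'\oplus E$ extends to a bundle $E'$ on $M_i$, with an exact sequence
\[ 0\to V\xrightarrow{\ \epsilon'\ }V'\oplus A\xrightarrow{\ p\ }\ev^*E'\to0 \]
over $\cW_i$. The left inverses of $\epsilon'$ form an affine bundle, so the $V$-component of $\psi'$ extends to a left inverse $\pi$. Then $\phi_{i,\infty}:=(\pi,p)$ is an isomorphism extending $\psi'$. This completes the induction, which ends with $M_1=M$.
\end{proof}

\section{The CJS construction and the comparison with \texorpdfstring{$M^E$}{the Thom spectrum}}\label{sec:cjs}

We write $A^+$ for the one-point compactification of $A$, and give all bundles smooth structures. As framings are only continuous, we need a mild notion of differentiability. A continuous map $P$ is \emph{$C^1$ along} a subset $Z$ if, in local coordinates near each point of $Z$,
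\[ P(a)-P(z)=\Lambda(a,z)\,(a-z)\qquad\text{for all $a$ and all }z\in Z, \]
with $\Lambda$ a continuous matrix-valued function. Its derivative at $z$ is then $\Lambda(z,z)$, and the sum, product and chain rules hold.

\begin{DEF}\label{def:pt}
\textbf{Collapse maps} for a framing are pointed maps
\[ P_{i,j}:(\xi_i\times\bE_{i,j})^+\to(V_{i,j}\times\xi_j)^+ \]
with the following properties.
\begin{itemize}
\item[\sc i.] On the face $\partial^u$, we have $P_{i,j}=(\id\wedge P_{u,j})\circ(P_{i,u}\wedge\id)$.
\item[\sc ii.] The preimage of the zero-section $\cC_j$ is $\cM_{i,j}$, and $P_{i,j}=t$ there.
\item[\sc iii.] $P_{i,j}$ is $C^1$ along $\cM_{i,j}$, with derivative
\[ T\cC_i\oplus\xi_i\oplus T\bE_{i,j}\to T\cC_j\oplus(V_{i,j}\oplus\xi_j),\qquad(c,v,e)\mapsto\big(\tau_{i,j}(c,e),\ \phi_{i,j}(v,[c,e])\big). \]
\end{itemize}
\end{DEF}

The usual Pontryagin-Thom maps of \cite[Def.\,5.1]{Bon}, which equal $\phi_{i,j}$ on coherent tubular neighborhoods and are constant elsewhere, have these properties.

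\begin{DEF}\label{def:cjs}
Consider a framing of $\FMB$, with collapse maps. Put $V_{1,1}=0$, $\bF_n=0$, and $\bF_i=\bE_{i,n}\times\R_{\ge0}^{\{n\}}$ for $i<n$, so that $\partial^j\bF_i=\bE_{i,j}\times\bF_j$. The unstable \textbf{CJS construction} is
\[ {\rm CJS}^u:=\Big(\bigvee_{i=1}^n(V_{1,i}\times\xi_i\times\bF_i)^+\Big)\Big/\!\sim, \]
where the face $\partial^j$ of the $i$-th summand is attached to the $j$-th summand by $\id\wedge P_{i,j}\wedge\id$. The stable CJS construction is its desuspension by $\dim V_{1,n}+\rk\xi_n-\mu(n)$.
\end{DEF}

Stabilizing by $W$, with collapse maps $\id_{W^+}\wedge P_{i,j}$, suspends ${\rm CJS}^u$ by $W$. So it does not change the stable construction.

\begin{PROP}\label{prop:pt}
Every framing has collapse maps. For a framing of $\Faug$, any collapse maps on $\FMB$ extend to $\Faug$.
\end{PROP}

\begin{proof}
Write $A=\xi_i\times\bE_{i,j}$, $B=V_{i,j}\times\xi_j$ and $Z=\cM_{i,j}$. Inductively, {\sc i} prescribes a map $g:\partial A^+\to B^+$. It satisfies {\sc ii} on each face, and also {\sc iii}, by the chain rule and \eqref{eq:tau}--\eqref{eq:coh}. We must extend it.

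First we work near $Z$. Embed $B$ in a Euclidean space. Since $Z$ is neat, it is covered by charts $(z,y)$ of $A$ in which $Z=\{y=0\}$ and the corner coordinates are among the $z$. Let $D_z$ be the derivative required by {\sc iii}, and put $h(z,y):=t(z)+D_z(0,y)$. On each face, $g-h$ has zero value and derivative along $Z$. The projections $\pi_I$ preserve $Z$, so the same is true of the extension of $g-h$ given by \eqref{eq:ie}. Adding $h$ back, we get a local extension of $g$ with the required value and derivative along $Z$. Patch these by a partition of unity, and retract smoothly onto $B$. The fiber component of the resulting map has the form $\Lambda(z,y)\,y$, where $\Lambda(z,0)$ represents $\phi_{i,j}$ and is invertible. So on a small compact neighborhood $K$ of $Z$, the preimage of $\cC_j$ is exactly $Z$.

It remains to extend the map $(K\cup\partial A^+)\setminus Z\to B^+\setminus\cC_j$ over $A^+\setminus Z$. The target is the open cone on a sphere bundle, so it is a contractible, locally finite polyhedron. Maps into such a space extend from closed subsets of metrizable spaces \cite[Ch.\,III]{Hu}.
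\end{proof}

\begin{THM}\label{thm:main}
For any $E$-twisted framing of $\FMB$ and any collapse maps, the stable CJS construction is equivalent to $M^E$.
\end{THM}

\begin{proof}
Extend the framing and the collapse maps to $\Faug$. Put
\[ Y:={\rm CJS}^u\wedge\bE_{n,\infty}^+,\qquad \Theta:=\Th(V_{1,\infty}\oplus E). \]
The space $Y$ is glued from the pieces $A_i^+$, where $A_i:=V_{1,i}\times\xi_i\times\bE_{i,\infty}$. By {\sc Def.\,\ref{def:pt}-i}, the maps $\id\wedge P_{i,\infty}$ assemble to $P:Y\to\Theta$. We have $\mu(n)=0$, and $\phi_{n,\infty}$ shows that $\rk\xi_n+\dim\bE_{n,\infty}=\dim V_{n,\infty}+\rk E$. So desuspending $P$ by $\dim V_{1,\infty}+\rk E$ gives a map from the stable CJS construction to $M^E$. Both $Y$ and $\Theta$ have the homotopy type of finite complexes. By Whitehead's theorem, it suffices to show that $P$ is an isomorphism on integral homology.

Let $Y_i\subset Y$ be the image of the $A_j^+$ with $j\ge i$, with $Y_{n+1}$ the basepoint. Let
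\[ \Theta_i:=\Theta\setminus(D_1^+\cup\dots\cup D_{i-1}^+), \]
where the ascending manifolds lie in the zero-section. This set is open, because we removed the points whose forward orbit stays in $\{f\ge r_{i-1}\}$. Also $\Theta_1=\Theta$, and $\Theta_{n+1}=\Theta\setminus M$ is contractible.

The points of $A_i^+$ that $P$ sends to the zero-section form $\cW_i$, and there $P=\ev$. On $\cW_i$ we have $f\circ\ev\le r_i$, with equality only on the constant lines, while $f\ge r_k$ on $D_k^+$. Hence $P(Y_i)\subset\Theta_i$, and the preimage of $D_i^+$ in $A_i^+$ is exactly $\cC_i$. By the five lemma, it is enough to show that each map $H_*(Y_i,Y_{i+1})\to H_*(\Theta_i,\Theta_{i+1})$ is an isomorphism. Since $Y_i$ is obtained from $Y_{i+1}$ by attaching $A_i^+$ along $\partial A_i^+$, this map is the composite
\[ H_*(A_i^+,\partial A_i^+)\longrightarrow H_*(A_i^+,A_i^+\setminus\cC_i)\xrightarrow{\ P_*\ }H_*(\Theta_i,\Theta_i\setminus D_i^+). \]

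The interior of $A_i$ is a vector bundle over $\cC_i$, in which the constant lines form a section. So $(A_i^+\setminus\cC_i)/\partial A_i^+$ is a Thom space minus a section. This is contractible, and the first arrow is an isomorphism.

By excision, the last two groups are the reduced homology of the Thom spaces of the normal bundles of $\cC_i\subset A_i$ and of $D_i^+\subset\Theta_i$. On $\cC_i$, the map $P$ is the inclusion $\cC_i\subset D_i^+$, a homotopy equivalence. Its normal derivative is the identity on the subbundle $T_i^-$, which is normal both to $\cC_i$ in $\cW_i$ and to $D_i^+$ in $M$. On the quotient by $T_i^-$ it is $\id\oplus\phi_{i,\infty}$. So the normal derivative is an isomorphism. In tubular neighborhoods, the rescalings $y\mapsto\lambda^{-1}P(\lambda y)$, $\lambda\to0$, give a homotopy of maps of pairs from $P$ to this derivative. Hence the second arrow is an isomorphism too.
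\end{proof}

Part {\sc i} of the {\sc Main Theorem} is {\sc Thm.\,\ref{thm:sm}}. Part {\sc ii} follows from {\sc Prop.\,\ref{prop:emb}} and {\sc Thms.\,\ref{thm:fr}} and {\sc\ref{thm:main}}. Part {\sc iii} follows from {\sc Thms.\,\ref{thm:all}} and {\sc\ref{thm:main}}, since stabilization does not change the stable CJS construction.

\end{document}
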